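\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\CC}{\mathcal C}
\newcommand{\JJ}{\mathcal J}

\title{Counting hypergraphs without a fixed hypertree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\forb_r(n,F)$ be the number of $F$-free $r$-graphs on $n$ labelled vertices. It always lies between $2^{\ex_r(n,F)}$ and $n^{O(\ex_r(n,F))}$. The lower bound was shown to have the correct exponent for $2$-contractible hypertrees by Jiang and Longbrake, and for all linear cycles by Balogh, Garcia and Methuku. Both proofs rely on knowing the Tur\'an number asymptotically.

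We settle the problem for every hypertree in every uniformity, although the Tur\'an numbers of hypertrees are unknown in general. If $s$ is the largest intersection of two hyperedges of a hypertree $F$, then
\[
\forb_r(n,F)\le 2^{\ex_r(n,F)+O(n^s\log n)},
\]
and $\forb_r(n,F)$ is either $2^{(1+o(1))\ex_r(n,F)}$ or $n^{\Theta(\ex_r(n,F))}$. We also count the maximal $F$-free $r$-graphs, and determine the random Tur\'an number of $F$ up to a logarithmic factor in one narrow range. The main tool is a container theorem whose containers are themselves $F$-free. Finally, we show that the formula $2^{(1+o(1))\ex}$, which holds for the linear triangle in uniformity three, fails for its analogue, the special simplex, in every larger uniformity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
An \emph{$r$-graph} is a family of $r$-element sets, called hyperedges. Throughout, $r\ge2$ and $F$ is a fixed $r$-graph with at least two hyperedges and no isolated vertices. An $r$-graph is \emph{$F$-free} if none of its subhypergraphs is isomorphic to $F$. We write $\ex_r(n,F)$ for the largest size of an $F$-free $r$-graph on $[n]=\{1,\dots,n\}$, and $\forb_r(n,F)$ for the number of $F$-free $r$-graphs on $[n]$. Counting the subhypergraphs of one extremal example, and then all $r$-graphs with at most $\ex_r(n,F)$ hyperedges, gives
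\begin{equation}\label{eq:trivial}
2^{\ex_r(n,F)}\le\forb_r(n,F)\le n^{r\cdot\ex_r(n,F)}.
\end{equation}
A basic problem of asymptotic enumeration, going back to Erd\H os, is to decide when
\begin{equation}\label{eq:erdos}
\forb_r(n,F)=2^{(1+o(1))\ex_r(n,F)}.
\end{equation}

If $F$ is not $r$-partite, then \eqref{eq:erdos} holds by theorems of Erd\H os, Frankl and R\"odl~\cite{EFR} and of Nagle, R\"odl and Schacht~\cite{NRS}. Much less is known for $r$-partite $F$. Among graphs, \eqref{eq:erdos} is false for $C_6$ by a construction of Morris and Saxton~\cite{MS}, and Yang~\cite{Y1,Y2} recently proved it for $K_{2,t}$ and $K_{3,3}$. Ferber, McKinley and Samotij~\cite{FMS} obtained the weaker bound $2^{O(\ex_r(n,F))}$ under a growth assumption on the Tur\'an number. Balogh, Narayanan and Skokan~\cite{BNS} asked whether \eqref{eq:erdos} holds for the linear cycles $C_k^{(r)}$. This was confirmed for $r\ge5$ by Jiang and Longbrake~\cite{JL}, and for all $r,k\ge3$ by Balogh, Garcia and Methuku~\cite{BGM}.

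The result of Jiang and Longbrake comes from their work on hypertrees. An $r$-graph is a \emph{hypertree} if its hyperedges can be listed as $e_1,\dots,e_h$ so that, for every $i\ge2$, there is an index $p(i)<i$ with
\begin{equation}\label{eq:tree}
S_i\coloneqq e_i\cap(e_1\cup\dots\cup e_{i-1})\subseteq e_{p(i)}.
\end{equation}
Matchings, sunflowers, linear paths, tight trees, and expansions and blow-ups of forests are all hypertrees. Their Tur\'an problem therefore includes the Erd\H os--Ko--Rado theorem, the forbidden intersection problem and Kalai's conjecture. A hypertree is \emph{$2$-contractible} if each hyperedge has two vertices of degree one.

\begin{theorem}[Jiang and Longbrake~\cite{JL}]\label{thm:JL}
Let $r\ge4$, and let $F$ be a $2$-contractible hypertree in which no vertex belongs to every hyperedge. Then \eqref{eq:erdos} holds.
\end{theorem}

The proofs in \cite{BGM,JL} rest on supersaturation just above the Tur\'an number, which is then fed into the container method~\cite{BMS,ST}. (The linear triangle $C_3^{(3)}$ needs a separate argument.) For $2$-contractible hypertrees the Tur\'an number was found asymptotically by F\"uredi and Jiang~\cite{FJ}. For general hypertrees it is not known, and the extremal examples need not resemble stars; see \cite{FJ,FJKMV}. This leaves the following question.

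\begin{quest}\label{q:main}
Which hypertrees satisfy \eqref{eq:erdos}, and how large is $\forb_r(n,F)$ for the others?
\end{quest}

\subsection{Main results}
Let $s(F)$ be the largest size of an intersection of two distinct hyperedges of $F$. We answer Question~\ref{q:main} by showing that every hypertree lies at one of the two ends of \eqref{eq:trivial}.

\begin{theorem}\label{thm:main}
Let $F$ be an $r$-uniform hypertree and let $s=s(F)$. Then
\begin{equation}\label{eq:main}
\forb_r(n,F)\le2^{\ex_r(n,F)+O(n^s\log n)}.
\end{equation}
Moreover, exactly one of the following holds.
\begin{enumerate}[label=\textnormal{(A\arabic*)},itemsep=3pt]
\item\label{A1} $\ex_r(n,F)=\Omega(n^{s+\gamma})$ for some $\gamma>0$, and $\forb_r(n,F)=2^{(1+o(1))\ex_r(n,F)}$.
\item\label{A2} $\ex_r(n,F)=\Theta(n^s)$, and $\forb_r(n,F)=n^{\Theta(\ex_r(n,F))}$.
\end{enumerate}
\end{theorem}

Partial Steiner systems with $\Theta(n^s)$ hyperedges are always $F$-free. So \eqref{eq:erdos} fails for a hypertree exactly when such systems are extremal up to a constant factor. Often this can be read off from $F$.

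\begin{corollary}\label{cor:main}
Let $F$ be an $r$-uniform hypertree in which no vertex belongs to every hyperedge. Then \eqref{eq:erdos} holds if and only if no two hyperedges of $F$ share $r-1$ vertices.
\end{corollary}

For example, if $F$ is the $3$-uniform expansion of a forest other than a star, then $\ex_3(n,F)$ is quadratic and differs from $\log_2\forb_3(n,F)$ by only $O(n\log n)$. Theorem~\ref{thm:main} also covers hypertrees with a common vertex. If $F$ consists of two hyperedges sharing $s$ vertices, then $\ex_r(n,F)=\Theta(n^{\max\{s,r-s-1\}})$ by a theorem of Frankl and F\"uredi~\cite{FF85}, so \eqref{eq:erdos} holds if and only if $r\ge2s+2$.

The bound \eqref{eq:main} is a case of a theorem about arbitrary hypergraphs.

\begin{definition}\label{def:width}
A \emph{layout} of $F$ is a tree $T$ with the hyperedges of $F$ placed at distinct nodes; some nodes may be left empty. Deleting an edge of $T$ splits $F$ into two parts $F'$ and $F''$. The \emph{width} of the layout is the maximum of $|V(F')\cap V(F'')|$ over the edges of $T$. Let $w(F)$ be the least width of a layout of $F$.
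\end{definition}

\begin{theorem}\label{thm:containers}
For every $r$-graph $F$ there is a constant $K\geq1$ such that, for every $n\ge r$, there is a collection $\CC$ of $r$-graphs on $[n]$ with the following properties:
\begin{enumerate}[label=\textnormal{(B\arabic*)},itemsep=3pt]
\item\label{B1} each $F$-free $r$-graph on $[n]$ is a subhypergraph of a member of $\CC$;
\item\label{B2} each member of $\CC$ is $F$-free;
\item\label{B3} $|\CC|\le n^{Kn^{w(F)}}$.
\end{enumerate}
Consequently, $\forb_r(n,F)\le 2^{\ex_r(n,F)+O(n^{w(F)}\log n)}$.
\end{theorem}

Hypertrees satisfy $w(F)=s(F)$. Also, $w(F)\le k$ whenever each hyperedge has at most $k$ vertices of degree greater than one, as we see by placing the hyperedges at the leaves of a star. Thus Theorem~\ref{thm:containers} contains Theorem~\ref{thm:JL}. It also gives the theorem of \cite{BGM} for $r\ge4$, with the error $o(n^{r-1})$ in the exponent reduced to $O(n^2\log n)$. More generally, it proves \eqref{eq:erdos} for every $F$ with no common vertex and $w(F)\le r-2$.

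The $3$-uniform linear cycles have width $r-1$. In view of \cite{BGM}, one might expect Corollary~\ref{cor:main} to extend to all subhypergraphs of hypertrees. It does not. For $r\geq3$, the \emph{special simplex} $\Sigma^{(r)}$ of Frankl and F\"uredi~\cite{FF87} consists of an $r$-set $C$, called the \emph{centre}, distinct vertices $z_c\notin C$ for $c\in C$, and the hyperedges
\begin{equation}\label{eq:simplex}
f_c\coloneqq(C\setminus\{c\})\cup\{z_c\}\qquad(c\in C).
\end{equation}
Thus $\Sigma^{(3)}=C_3^{(3)}$. The hyperedges have no common vertex, any two share $r-2$ vertices, and adding $C$ produces a hypertree. A star is asymptotically extremal for every $r$ (Lemma~\ref{lem:simplex-ex}).

\begin{theorem}\label{thm:simplex}
For every $r\ge4$ and all sufficiently large $n$,
\[
\forb_r(n,\Sigma^{(r)})\ge2^{(1+4^{1-r})\ex_r(n,\Sigma^{(r)})}.
\]
For $r\ge7$, we have $\forb_r(n,\Sigma^{(r)})\ge2^{(\lambda-o(1))\ex_r(n,\Sigma^{(r)})}$, where $\lambda\coloneqq\frac16\log_2192=1.264\ldots$.
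\end{theorem}

Together with \cite{BGM}, this shows that $\Sigma^{(r)}$ satisfies \eqref{eq:erdos} if and only if $r=3$.

Since our containers are $F$-free, they give further information about hypertrees. An $F$-free $r$-graph on $[n]$ is \emph{maximal} if it lies in no larger one. The first part of the next theorem shows that, for every hypertree, \ref{B3} is best possible apart from the value of $K$.

\begin{theorem}\label{thm:typical}
Let $F$ be an $r$-uniform hypertree and let $s=s(F)$.
\begin{enumerate}[label=\textnormal{(C\arabic*)},itemsep=3pt]
\item\label{C1} There are $n^{\Theta(n^s)}$ maximal $F$-free $r$-graphs on $[n]$.
\item\label{C2} Almost every $F$-free $r$-graph on $[n]$ lies in one with $\ex_r(n,F)-O(n^s\log n)$ hyperedges.
\item\label{C3} If $n^s\log n\ll m\le\ex_r(n,F)$, then there are $e^{o(m)}\binom{\ex_r(n,F)}m$ $F$-free $r$-graphs on $[n]$ with $m$ hyperedges. Almost all of them lie in one with $(1-o(1))\ex_r(n,F)$ hyperedges.
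\end{enumerate}
\end{theorem}

Let $G^{(r)}_{n,p}$ contain each $r$-subset of $[n]$ independently with probability $p$, and let $\ex(G,F)$ be the largest size of an $F$-free subhypergraph of $G$. Nie~\cite{Nie} determined $\ex(G^{(r)}_{n,p},F)$ up to a factor $n^{o(1)}$ for expansions of tight trees with no common vertex, and \cite{JL} contains sharp results for $2$-contractible hypertrees. We treat all hypertrees other than matchings.

\begin{theorem}\label{thm:random}
Let $F$ be an $r$-uniform hypertree with $s=s(F)\ge1$, fix $\varepsilon>0$, and put $\mu\coloneqq p\cdot\ex_r(n,F)$. With high probability,
\[
\ex(G^{(r)}_{n,p},F)=
\begin{cases}
(1+o(1))p\binom nr&\text{if }n^{-r}\ll p\ll n^{s-r},\\
\Theta(n^s)&\text{if }p=\Omega(n^{s-r})\text{ and }\mu\le n^{s-\varepsilon},\\
(1+o(1))\mu&\text{if }\mu\gg n^s\log n.
\end{cases}
\]
If $p=\Omega(n^{s-r})$ and $\mu=O(n^s\log n)$, then with high probability $\ex(G^{(r)}_{n,p},F)$ is $\Omega(n^s)$ and $O(n^s\log n)$.
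\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:tools} gathers the tools. Theorem~\ref{thm:containers} is proved in Section~\ref{sec:containers}. In Section~\ref{sec:gap} we establish the gap between the Tur\'an numbers in \ref{A1} and \ref{A2}. Section~\ref{sec:simplex} is devoted to Theorem~\ref{thm:simplex}. The results on hypertrees are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} lists some open problems.

\subsection{Notation}
We identify an $r$-graph $H$ with its set of hyperedges and write $V(H)$ for their union. We put $v\coloneqq|V(F)|$. An \emph{embedding} of $F'$ in $H$ is an injection on $V(F')$ that sends every hyperedge of $F'$ to a hyperedge of $H$. The words \emph{node} and \emph{edge} are reserved for trees and graphs. A \emph{sunflower} with \emph{kernel} $S$ is a family of sets any two of which meet exactly in $S$. The notation $f\ll g$ means $f=o(g)$, and $\log$ is the natural logarithm. Implicit constants may depend on $F$ and on any other fixed parameter.

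\section{Proof overview}\label{sec:overview}

\subsection{Containers without supersaturation}
Fix a rooted layout of $F$. Each node determines a branch of $F$, which is attached to the rest of $F$ along at most $w=w(F)$ vertices. The \emph{profile} of an $r$-graph $H$ records, for each branch and each placement of its attachment vertices, which small vertex sets a copy of the branch in $H$ can avoid. In particular, it records whether $H$ contains $F$. We prove two facts. First, $H$ has the same profile as one of its subhypergraphs with $O(n^w)$ hyperedges, so there are few profiles. Second, the union of all $r$-graphs with a given profile again has that profile. These unions are the containers. Their sizes never have to be estimated, which is why we do not need to know $\ex_r(n,F)$.

The first fact follows from the set-pair inequality of Bollob\'as. That inequality was used to count maximal intersecting families by Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS}, and maximal families with bounded matching number by Balogh, Das, Liu, Sharifzadeh and Tran~\cite{BDLST}. The latter result is the case $w=0$ of Theorem~\ref{thm:containers}. Keeping a few representative partial embeddings at each step is Monien's algorithmic technique~\cite{Monien}; see also \cite{FLPS}. The second fact is an injective counterpart of the homomorphism duality for relational trees due to Ne\v set\v ril and Tardif~\cite{NT}.

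\subsection{The dichotomy}
The bound \eqref{eq:main} is inconclusive if $\ex_r(n,F)$ has order $n^s\log n$. We show that this never happens. F\"uredi's delta-system theorem extracts from an extremal $r$-graph a constant proportion of the hyperedges, all of whose powers are $F$-free. A large constant gain over $n^s$ at a single value of $n$ therefore becomes a polynomial gain at all large $n$.

\subsection{Special simplices}
There are $192>2^6$ graphs on six vertices with no two disjoint edges, although none of them has more than five edges. We build $\Sigma^{(r)}$-free $r$-graphs in which many groups of six $(r-1)$-sets each carry such a graph, chosen independently. A star offers only $2^6$ choices for such a group.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{$F$ (no common vertex)}&\textbf{Formula \eqref{eq:erdos}}&\textbf{Method}\\\hline
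$w(F)\le r-2$&holds&profiles\\\hline
hypertree with $w(F)=r-1$&fails by a factor $\Theta(\log n)$&partial Steiner systems\\\hline
$C_k^{(3)}$, including $\Sigma^{(3)}$&holds&proved in \cite{BGM}\\\hline
$\Sigma^{(r)}$ with $r\ge4$&fails&blocks of six vertices\\\hline
\end{tabular}
\medskip
\caption{The exponent in \eqref{eq:erdos} for the main classes considered here.}
\end{table}

\section{Tools}\label{sec:tools}

\subsection{Set-pairs, delta-systems and tail bounds}

\begin{theorem}[Bollob\'as~\cite{Bol}]\label{thm:bollobas}
Let $A_1,\dots,A_m$ be sets of size at most $a$, and let $X_1,\dots,X_m$ be sets of size at most $b$. If $A_i\cap X_j=\emptyset$ holds exactly when $i=j$, then $m\le\binom{a+b}a$.
\end{theorem}

In an $r$-partite $r$-graph with parts $X_1,\dots,X_r$, the \emph{pattern} of a vertex set $S$ is $\pi(S)\coloneqq\{j\in[r]:S\cap X_j\ne\emptyset\}$.

\begin{theorem}[F\"uredi~\cite{Fur}]\label{thm:furedi}
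For all positive integers $r,t$ there is $c=c(r,t)>0$ such that the following holds. For every nonempty $r$-graph $H$ there are an $r$-partite $H^*\subseteq H$ with $|H^*|\ge c|H|$ and a family $\JJ$ of proper subsets of $[r]$ such that:
\begin{enumerate}[label=\textnormal{(D\arabic*)},itemsep=3pt]
\item\label{D1} $\JJ$ is closed under intersection;
\item\label{D2} $\{\pi(e\cap f):f\in H^*\setminus\{e\}\}=\JJ$ for every $e\in H^*$;
\item\label{D3} for distinct $e,f\in H^*$, the set $e\cap f$ is the kernel of a sunflower of $t$ hyperedges of $H^*$.
\end{enumerate}
\end{theorem}

We also use two standard estimates; see \cite[Chapter 2]{JLR}. If $Z$ is binomial with mean at most $\mu$ and $x>0$, then
\begin{equation}\label{eq:tails}
\mathbb P(Z\ge\mu+x)\le\exp\Bigl(-\frac{x^2}{2\mu+2x/3}\Bigr)
\qquad\text{and}\qquad
\mathbb P(Z\ge x)\le\Bigl(\frac{e\mu}x\Bigr)^x.
\end{equation}

\subsection{Tools for hypertrees}
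In this subsection $F$ is a hypertree, ordered as in \eqref{eq:tree}, and $s=s(F)$. Note that $S_i=e_i\cap e_{p(i)}$.

\begin{lemma}\label{lem:width}
We have $w(F)=s$.
\end{lemma}

\begin{proof}
In any layout, any two hyperedges are separated by some edge of the tree, so $w(F)\ge s$. Conversely, let $T$ be the tree on $[h]$ with edges $\{i,p(i)\}$, and place $e_i$ at $i$. Fix a vertex $x$ and let $I=\{i:x\in e_i\}$. If $i\in I$ is not the least element of $I$, then $p(i)\in I$ by \eqref{eq:tree}. Hence $I$ is connected in $T$. A vertex occurring on both sides of the edge $\{i,p(i)\}$ therefore lies in $e_i\cap e_{p(i)}$, and this set has at most $s$ elements.
\end{proof}

The next bound is well known; see \cite{FJ}.

\begin{lemma}\label{lem:ex-upper}
We have $\ex_r(n,F)\le v\binom n{r-1}$.
\end{lemma}

\begin{proof}
Suppose that $|H|>v\binom n{r-1}$. As long as some $(r-1)$-set lies in at least one and at most $v$ hyperedges, delete those hyperedges. Each $(r-1)$-set is used at most once, so a nonempty $H'$ remains. Every $(r-1)$-subset of a hyperedge of $H'$ lies in more than $v$ hyperedges of $H'$. Map $e_1$ to any hyperedge of $H'$. If $e_1,\dots,e_{i-1}$ have been embedded on a vertex set $U$, start from the image of $e_{p(i)}$. Replace its vertices outside the image of $S_i$, one at a time, by vertices outside $U$, keeping the set in $H'$. The final set serves as the image of $e_i$.
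\end{proof}

Call two $r$-sets \emph{compatible} if they share fewer than $s$ vertices. A family of pairwise compatible $r$-sets is $F$-free. Put
\[
m_0\coloneqq\biggl\lceil\binom ns\Big/\biggl(2\binom rs^2\biggr)\biggr\rceil=\Theta(n^s).
\]

\begin{lemma}\label{lem:packing}
Given fewer than $m_0$ $r$-subsets of $[n]$, at least $\frac12\binom nr$ $r$-sets are compatible with all of them. Consequently, there are at least $\bigl(\frac12\binom nr\bigr)^{m_0}/m_0!$ $F$-free $r$-graphs on $[n]$ with exactly $m_0$ hyperedges.
\end{lemma}

\begin{proof}
An $r$-set is incompatible with at most $\binom rs\binom{n-s}{r-s}=\binom rs^2\binom nr/\binom ns$ $r$-sets, itself included. This gives the first statement. For the second, choose $m_0$ pairwise compatible sets one after another, and divide by the number of orderings.
\end{proof}

\section{Proof of the main container theorem}\label{sec:containers}

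Let $F$ be any $r$-graph, fix a layout $T$ of width $w=w(F)$, and choose a root $\rho$ of $T$. For a node $a$, let $F_a$ consist of the hyperedges placed at $a$ or at its descendants, and put
\[
V_a\coloneqq V(F_a),\qquad B_a\coloneqq V_a\cap V(F\setminus F_a).
\]
Then $|B_a|\le w$ for every $a$, while $F_\rho=F$ and $B_\rho=\emptyset$.

\begin{definition}
A \emph{test at $a$} is a triple $(a,\phi,X)$, where $\phi\colon B_a\to[n]$ is an injection and $X\subseteq[n]$ has size at most $v-|V_a|$. A \emph{witness} for this test in an $r$-graph $H$ on $[n]$ is an embedding $\psi$ of $F_a$ in $H$ that extends $\phi$ and satisfies $\psi(V_a)\cap X=\emptyset$. The \emph{profile} $\Pi(H)$ is the set of tests that have a witness in $H$.
\end{definition}

If $H\subseteq H'$, then $\Pi(H)\subseteq\Pi(H')$. Furthermore,
\begin{equation}\label{eq:free}
H\text{ is $F$-free}\quad\Longleftrightarrow\quad(\rho,\emptyset,\emptyset)\notin\Pi(H).
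\end{equation}

\begin{lemma}\label{lem:fingerprint}
Let $K_0\coloneqq2^v|F||V(T)|$. Every $r$-graph $H$ on $[n]$ has a subhypergraph $S$ with $|S|\le K_0n^w$ and $\Pi(S)=\Pi(H)$.
\end{lemma}

\begin{proof}
Fix $a$ and $\phi$. Among the embeddings of $F_a$ in $H$ that extend $\phi$, choose an inclusion-minimal set $\Psi=\Psi(a,\phi)$ containing a witness for every test of the form $(a,\phi,X)$ in $\Pi(H)$. By minimality, for each $\psi\in\Psi$ there is a test $(a,\phi,X_\psi)$ whose only witness in $\Psi$ is $\psi$. Thus, for $\psi,\psi'\in\Psi$, the sets $\psi'(V_a)$ and $X_\psi$ are disjoint exactly when $\psi'=\psi$. Theorem~\ref{thm:bollobas} gives $|\Psi|\le\binom v{|V_a|}\le2^v$.

Let $S$ be the union of the images of $F_a$ under the members of $\Psi(a,\phi)$, over all pairs $(a,\phi)$. There are at most $|V(T)|n^w$ such pairs, so $|S|\le K_0n^w$. Every test in $\Pi(H)$ has a witness in $S$, and $S\subseteq H$. Hence the two profiles agree.
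\end{proof}

The next lemma is where we use that each node carries at most one hyperedge.

\begin{lemma}\label{lem:union}
Let $\mathcal H$ be a nonempty collection of $r$-graphs on $[n]$, all with the same profile $\Pi$. Then their union $U$ also has profile $\Pi$.
\end{lemma}

\begin{proof}
Clearly $\Pi\subseteq\Pi(U)$. We show that every test at $a$ in $\Pi(U)$ belongs to $\Pi$, by induction on the number of descendants of $a$.

Let $\psi$ be a witness for $(a,\phi,X)$ in $U$. If a hyperedge $e$ is placed at $a$, choose $H\in\mathcal H$ with $\psi(e)\in H$. If $a$ is empty, choose any $H\in\mathcal H$. We go through the children $b$ of $a$ one at a time. For each of them we alter $\psi$ so that it maps $F_b$ into $H$, remains a witness for $(a,\phi,X)$ in $U$, and is unchanged on every hyperedge of $F_a\setminus F_b$.

Given the current map $\psi$ and a child $b$, put
\[
X'\coloneqq X\cup\psi(V_a\setminus V_b).
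\]
Then $|X'|\le(v-|V_a|)+(|V_a|-|V_b|)=v-|V_b|$. So $(b,\psi|_{B_b},X')$ is a test, and $\psi|_{V_b}$ is a witness for it in $U$. By induction this test lies in $\Pi=\Pi(H)$, and so it has a witness $\psi'$ in $H$. Redefine $\psi$ on $V_b$ to be $\psi'$.

Since $\psi'$ avoids $X'$, the new map is injective and avoids $X$. It differs from the old map only on $V_b\setminus B_b$, and these vertices lie in no hyperedge of $F\setminus F_b$. In particular, they lie neither in $B_a$ nor in a hyperedge of $F_a\setminus F_b$. The new map therefore has all the required properties.

After the last child has been treated, $\psi$ maps each $F_b$ into $H$. The image of the hyperedge at $a$, if there is one, has not moved and lies in $H$. Thus $\psi$ is a witness in $H$, and $(a,\phi,X)\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
For every profile $\Pi$ of an $F$-free $r$-graph on $[n]$, let $U_\Pi$ be the union of all $r$-graphs on $[n]$ with that profile. Let $\CC$ consist of these unions. Then \ref{B1} is immediate, and \ref{B2} follows from Lemma~\ref{lem:union} and \eqref{eq:free}. By Lemma~\ref{lem:fingerprint}, the number of profiles is at most the number of $r$-graphs on $[n]$ with at most $K_0n^w$ hyperedges. This is at most $(\binom nr+1)^{K_0n^w}\le n^{rK_0n^w}$, so \ref{B3} holds with $K=rK_0$. Finally, \ref{B1} and \ref{B2} give $\forb_r(n,F)\le|\CC|\,2^{\ex_r(n,F)}$.
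\end{proof}

\section{A gap in the Tur\'an numbers of hypertrees}\label{sec:gap}

We show that the Tur\'an number of a hypertree is supermultiplicative up to a constant factor. The greedy embedding at the end of the proof is the usual one in the delta-system method; compare \cite{FF87,FJ}.

\begin{lemma}\label{lem:product}
For every $r$-uniform hypertree $F$ there is $c>0$ such that
\[
\ex_r(N^k,F)\ge\bigl(c\cdot\ex_r(N,F)\bigr)^k\qquad\text{for all }N\ge r\text{ and }k\ge1.
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:furedi} with $t=v+1$ to an extremal $F$-free $r$-graph on $N$ vertices. We obtain $c$, $\JJ$ and an $F$-free $r$-graph $H^*$ with parts $X_1,\dots,X_r$. Define an $r$-partite $r$-graph $P$ with parts $X_1^k,\dots,X_r^k$ as follows. Each tuple $(f_1,\dots,f_k)\in(H^*)^k$ gives a hyperedge, whose vertex in $X_j^k$ lists the vertices of $f_1,\dots,f_k$ in $X_j$. Then $P$ has at most $N^k$ vertices and exactly $|H^*|^k$ hyperedges. It remains to show that $P$ is $F$-free.

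The hyperedges given by distinct tuples $(f_1,\dots,f_k)$ and $(g_1,\dots,g_k)$ meet in a set with pattern $\bigcap_{i=1}^k\pi(f_i\cap g_i)$. By \ref{D2}, each term is either $[r]$ or a member of $\JJ$, and not all terms are $[r]$. By \ref{D1}, the pattern belongs to $\JJ$.

Suppose that $P$ contains a copy of $F$. For $x\in V(F)$, let $\chi(x)\in[r]$ be the index of the part containing $x$ in this copy. Then $\chi$ is a bijection on every hyperedge. Also $\chi(S_i)\in\JJ$ for every $i\ge2$, because $S_i=e_i\cap e_{p(i)}$.

We now construct an embedding $\psi$ of $F$ in $H^*$ with $\psi(x)\in X_{\chi(x)}$ for all $x$. Map $e_1$ to any hyperedge of $H^*$, respecting $\chi$. Suppose that $e_1,\dots,e_{i-1}$ have been embedded. The set $\psi(S_i)$ is the subset of $\psi(e_{p(i)})$ with pattern $\chi(S_i)\in\JJ$. By \ref{D2} and \ref{D3}, it is the kernel of a sunflower of $v+1$ hyperedges of $H^*$. One of these contains no previously used vertex outside $\psi(S_i)$, and we map $e_i$ to it, respecting $\chi$. This produces a copy of $F$ in $H^*$, a contradiction.
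\end{proof}

\begin{proposition}\label{prop:gap}
Let $F$ be an $r$-uniform hypertree and let $s=s(F)$. Then either $\ex_r(n,F)=\Theta(n^s)$, or $\ex_r(n,F)=\Omega(n^{s+\gamma})$ for some $\gamma>0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:packing} gives $\ex_r(n,F)\ge m_0=\Omega(n^s)$. Take $c$ from Lemma~\ref{lem:product}. If $c\cdot\ex_r(N,F)\le N^s$ for all $N\ge r$, then the first alternative holds. Otherwise, fix $N\ge r$ and $\gamma>0$ with $c\cdot\ex_r(N,F)=N^{s+\gamma}$. For $n\ge N$ and $k=\lfloor\log_Nn\rfloor$, we obtain
\[
\ex_r(n,F)\ge\ex_r(N^k,F)\ge N^{k(s+\gamma)}\ge(n/N)^{s+\gamma}.\qedhere
\]
\end{proof}

\section{Enumeration of $r$-graphs without a special simplex}\label{sec:simplex}

Throughout this section, $M\coloneqq\binom n{r-1}$. We first recall the Tur\'an number. The proof is the weight-counting argument of Frankl and F\"uredi~\cite{FF87}.

\begin{lemma}\label{lem:simplex-ex}
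For $r\ge3$, we have $\binom{n-1}{r-1}\le\ex_r(n,\Sigma^{(r)})\le M$.
\end{lemma}

\begin{proof}
The $r$-sets through a fixed vertex give the lower bound. Let $H$ be $\Sigma^{(r)}$-free, and let $d(A)$ be the number of hyperedges containing a set $A$. Fix $e\in H$. For $x\in e$, let $N_x$ be the set of vertices $z\notin e$ with $(e\setminus\{x\})\cup\{z\}\in H$. A system of distinct representatives for these sets would give a copy of $\Sigma^{(r)}$ with centre $e$. By Hall's theorem, some nonempty $Q\subseteq e$ satisfies $|\bigcup_{x\in Q}N_x|<|Q|$. Then $d(e\setminus\{x\})\le|Q|$ for all $x\in Q$, so $\sum_{x\in e}1/d(e\setminus\{x\})\ge1$. When we sum over $e\in H$, each $(r-1)$-set contributes at most $1$. Hence $|H|\le M$.
\end{proof}

Call a graph \emph{intersecting} if it has no two disjoint edges. Such a graph is empty, a single edge, a star with at least two edges, or a triangle. On six labelled vertices there are therefore
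\[
1+15+6(2^5-6)+20=192=2^{6\lambda}
\]
intersecting graphs. Since $192^4>2^{30}$, we have $\lambda>5/4$.

Both constructions below use pairwise disjoint $6$-sets, called \emph{blocks}. For certain pairs $(B,Y)$, where $B$ is a block and $Y$ is an $(r-2)$-set disjoint from $B$, we choose an intersecting graph $L(B,Y)$ on $B$. The sets $Y\cup\{x,x'\}$ with $xx'\in L(B,Y)$ are the \emph{block hyperedges}.

\subsection{A construction for $r\ge4$}
Partition $[n]$ as $\{u\}\cup X\cup Z$, where $|X|=6\lfloor n/8\rfloor$, and split $X$ into blocks. Choose $L(B,Y)$ for every block $B$ and every $(r-2)$-set $Y\subseteq Z$. Let $\mathcal A$ be the family of $(r-1)$-subsets of $X\cup Z$ with at least two vertices in $X$ and at most one in each block. Let $H$ consist of the block hyperedges together with any of the sets $A\cup\{u\}$ with $A\in\mathcal A$.

\begin{lemma}\label{lem:first}
If $r\ge4$, then every such $H$ is $\Sigma^{(r)}$-free.
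\end{lemma}

\begin{proof}
Suppose that $H$ contains a copy, labelled as in \eqref{eq:simplex}. Every hyperedge of $H$ has at least two vertices in $X$, so $C\setminus\{c\}$ meets $X$ for every $c\in C$. Hence $C$ contains distinct $x,x'\in X$. Put $Y\coloneqq C\setminus\{x,x'\}$. Then $|Y|\ge2$, and $f_c$ contains both $x$ and $x'$ for every $c\in Y$.

\smallskip
\noindent\textbf{Case 1:} \emph{$x$ and $x'$ lie in different blocks.} For $c\in Y$, the set $f_c$ is not a block hyperedge, so it contains $u$. Thus $u$ has degree at least two in the copy, which forces $u\in C$ and hence $u\in Y$. But $f_u$ does not contain $u$, a contradiction.

\smallskip
\noindent\textbf{Case 2:} \emph{$x$ and $x'$ lie in the same block $B$.} For $c\in Y$, the set $f_c$ is a block hyperedge, so $Y\setminus\{c\}\subseteq Z$. As $|Y|\ge2$, it follows that $Y\subseteq Z$. The hyperedge $f_x=Y\cup\{x',z_x\}$ has two vertices in $X$, so it does not contain $u$. It is therefore a block hyperedge, and $x'z_x\in L(B,Y)$. In the same way, $xz_{x'}\in L(B,Y)$. These two edges are disjoint, a contradiction.
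\end{proof}

\subsection{A construction for $r\ge7$}
Fix blocks $B_1,\dots,B_q\subseteq[n]$, where $q=\lfloor n/6\rfloor$. Choose $L(B_i,Y)$ for every $i$ and every $(r-2)$-set $Y$ whose vertices lie in distinct blocks with indices greater than $i$. Let $H$ consist of the block hyperedges.

\begin{lemma}\label{lem:second}
If $r\ge7$, then every such $H$ is $\Sigma^{(r)}$-free.
\end{lemma}

\begin{proof}
Each hyperedge has two vertices in the first block that it meets, and at most one in any other block. In particular, deleting one vertex from a hyperedge does not change its first block. Suppose that $H$ contains a copy, labelled as in \eqref{eq:simplex}, and let $B$ be the first block meeting $C$. Whenever $C\setminus\{c\}$ meets $B$, the first block of $f_c$ is $B$.

If $|C\cap B|\ge3$, then some $f_c$ has three vertices in $B$, which is impossible. If $C\cap B=\{x,x'\}$, then $x'z_x$ and $xz_{x'}$ are disjoint edges of $L(B,C\setminus B)$, which is also impossible. Finally, if $C\cap B=\{x\}$, then $z_c\in B$ for every $c\in C\setminus\{x\}$. This gives $|B|\ge r\ge7$, a contradiction.
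\end{proof}

\subsection{Proof of Theorem~\ref{thm:simplex}}
In each construction, different choices produce different $r$-graphs.

Consider the first construction and put $\beta\coloneqq4^{1-r}$. There are $(\beta+o(1))M$ subsets of $Z$ of size $r-1$. The number of $(r-1)$-subsets of $X\cup Z$ with exactly one vertex in $X$ is
\[
|X|\binom{|Z|}{r-2}=\bigl(3(r-1)\beta+o(1)\bigr)M,
\]
which is six times the number of pairs $(B,Y)$. Only $O(n^{r-2})$ sets of size $r-1$ have two vertices in one block, so $|\mathcal A|=(1-\beta-3(r-1)\beta+o(1))M$. Lemma~\ref{lem:first} now gives
\[
\log_2\forb_r(n,\Sigma^{(r)})\ge|\mathcal A|+\lambda|X|\binom{|Z|}{r-2}
=\bigl(1-\beta+3(r-1)(\lambda-1)\beta+o(1)\bigr)M.
\]
Since $3(r-1)(\lambda-1)>9/4$, the right-hand side exceeds $(1+\beta)M$ for large $n$.

In the second construction there are $\binom q{r-1}6^{r-2}=(1/6+o(1))M$ pairs $(B_i,Y)$. For $r\geq7$, Lemma~\ref{lem:second} therefore gives $\log_2\forb_r(n,\Sigma^{(r)})\ge(\lambda-o(1))M$. Both statements follow, because $M\ge\ex_r(n,\Sigma^{(r)})$ by Lemma~\ref{lem:simplex-ex}.\qed

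\section{Proof of the main theorem and its consequences}\label{sec:proofs}

Let $F$ be a hypertree, and write $s=s(F)$ and $E=\ex_r(n,F)$. Take $K$ and $\CC$ from Theorem~\ref{thm:containers}, and put $\Lambda\coloneqq Kn^s\log n$. By Lemma~\ref{lem:width}, we have $|\CC|\le e^\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\forb_r(n,F)\le e^\Lambda2^E$, which is \eqref{eq:main}. Now apply Proposition~\ref{prop:gap}, whose two alternatives exclude each other. If $E=\Omega(n^{s+\gamma})$, then $\Lambda=o(E)$ and \ref{A1} holds. If $E=\Theta(n^s)$, then Lemma~\ref{lem:packing} and $s<r$ give
\[
\forb_r(n,F)\ge\biggl(\frac1{2m_0}\binom nr\biggr)^{m_0}=n^{\Omega(n^s)}.
\]
Together with \eqref{eq:trivial}, this proves \ref{A2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The $r$-sets through a fixed vertex form an $F$-free $r$-graph, so $E=\Theta(n^{r-1})$ by Lemma~\ref{lem:ex-upper}. Hence \ref{A1} holds if $s\le r-2$, and \ref{A2} holds if $s=r-1$.
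\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By \ref{B1} and \ref{B2}, every maximal $F$-free $r$-graph belongs to $\CC$. This gives the upper bound in \ref{C1}. Each $r$-graph counted in Lemma~\ref{lem:packing} lies in a maximal one, and a maximal one has at most $E^{m_0}/m_0!$ subhypergraphs of size $m_0$. So there are at least $\bigl(\binom nr/(2E)\bigr)^{m_0}$ maximal ones, and this is $n^{\Omega(n^s)}$ by Lemma~\ref{lem:ex-upper}.

The members of $\CC$ with fewer than $E-3\Lambda$ hyperedges have at most $e^\Lambda2^{E-3\Lambda}\le e^{-\Lambda}2^E$ subhypergraphs in total. Since $\forb_r(n,F)\ge2^E$, this proves \ref{C2}.

In \ref{C3} we have $\Lambda=o(m)$, and the number of $F$-free $r$-graphs with $m$ hyperedges lies between $\binom Em$ and $e^\Lambda\binom Em$. The members of $\CC$ with at most $(1-2\Lambda/m)E$ hyperedges contain at most
\[
e^\Lambda\Bigl(1-\frac{2\Lambda}m\Bigr)^m\binom Em\le e^{-\Lambda}\binom Em
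\]
of them, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Write $G=G^{(r)}_{n,p}$. By \ref{B1} and \ref{B2},
\[
\ex(G,F)=\max_{U\in\CC}|U\cap G|,
\]
and each $|U\cap G|$ is binomial with mean at most $\mu$.

We begin with the upper bounds. For $x=\sqrt{8\mu\Lambda}+3\Lambda$, the first estimate in \eqref{eq:tails} is at most $e^{-2\Lambda}$. A union bound over $\CC$ shows that, with high probability,
\[
\ex(G,F)\le\mu+\sqrt{8\mu\Lambda}+3\Lambda.
\]
This is $(1+o(1))\mu$ if $\mu\gg n^s\log n$, and it is $O(n^s\log n)$ if $\mu=O(n^s\log n)$. If $\mu\le n^{s-\varepsilon}$, apply the second estimate in \eqref{eq:tails} with $x=(e+2K/\varepsilon)n^s$. It is at most $n^{-\varepsilon x}\le e^{-2\Lambda}$, so $\ex(G,F)=O(n^s)$ with high probability.

We turn to the lower bounds. If $\mu\to\infty$, then with high probability $G$ contains $(1+o(1))\mu$ hyperedges of a fixed extremal $F$-free $r$-graph.

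If $n^{-r}\ll p\ll n^{s-r}$, then $|G|=(1+o(1))p\binom nr$ with high probability. The expected number of incompatible pairs in $G$ is $O(p^2n^{2r-s})=o(pn^r)$. By Markov's inequality, with high probability we can destroy all these pairs by deleting $o(pn^r)$ hyperedges. What remains is $F$-free.

Finally, let $p=\Omega(n^{s-r})$. Repeatedly examine a new $r$-set that is compatible with all sets selected so far, and select it if it belongs to $G$. By Lemma~\ref{lem:packing}, we can continue until either $m_0$ sets have been selected or $\lceil\frac12\binom nr\rceil$ sets have been examined. Each examination succeeds with probability $p$, independently of the earlier ones. Since $p\binom nr=\Omega(n^s)$ and $s\ge1$, with high probability we select $\Omega(n^s)$ sets. They form an $F$-free subhypergraph of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} reduces the enumeration problem for hypertrees to the Tur\'an problem. In case \ref{A2} it determines $\log\forb_r(n,F)$ only up to a constant factor. It would be interesting to find the constant, already for tight paths.

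Theorem~\ref{thm:containers} extends to a finite family of forbidden $r$-graphs, with $w$ equal to the largest of their widths. Indeed, one may intersect containers, taking one for each member of the family.

For $r$-graphs of width $r-1$ with Tur\'an number $\Theta(n^{r-1})$, the error term in Theorem~\ref{thm:containers} exceeds the main term. In particular, our method does not recover the $3$-uniform case of \cite{BGM}. Theorem~\ref{thm:simplex} shows that at this width \eqref{eq:erdos} can fail even when a star is asymptotically extremal and no two hyperedges share $r-1$ vertices. We have not been able to decide whether \eqref{eq:erdos} holds for the $3$-uniform expansion of every graph other than a star. Nor do we have an upper bound matching the second part of Theorem~\ref{thm:simplex}.

\begin{quest}
Is $\forb_r(n,\Sigma^{(r)})=192^{(1/6+o(1))\binom n{r-1}}$ for every $r\ge7$?
\end{quest}

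\end{document}
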